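\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\Tor}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bch}{\mathrm{bch}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title[The Dehn twist formula for HOMFLY-PT skein modules]
{An elementary proof of the Dehn twist formula for HOMFLY-PT skein modules and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
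Tsuji proved that the logarithm of a Dehn twist acts on the completed HOMFLY-PT skein modules of a surface through an explicit element of the skein algebra. We give a short self-contained proof. It consists of one skein computation with two strands and the second difference of a cubic. As applications, we recover the embedding of the Torelli group into the completed skein algebra, without using a presentation of the Torelli group, and the resulting invariant of integral homology $3$-spheres.
\end{abstract}

\maketitle

\section{Introduction}

Skein algebras link mapping class groups of surfaces with invariants of $3$-manifolds, and the link is a formula for Dehn twists. Let $\Sigma$ be a compact connected oriented surface and $t_c$ the right-handed Dehn twist along a simple closed curve $c$. Kawazumi--Kuno \cite{KK} and Massuyeau--Turaev \cite{MT} showed that $\log t_c$ acts on the completed group ring of $\pi_1(\Sigma)$ through the element $\frac12|(\log c)^2|$ of the completed Goldman Lie algebra. Tsuji found counterparts for the Kauffman bracket skein algebra \cite{TsK} and for the HOMFLY-PT skein algebra \cite{Ts}. Our main purpose is to give a simple proof of the latter.

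We write $\hA(\Sigma,J)$ for the completed HOMFLY-PT skein module over $\Q[\rho][[h]]$ with start and end points $J=(J^-,J^+)$. The completed skein algebra $\hA(\Sigma)$ acts on it by the commutator divided by $h$, which is denoted by $\sigma$.

\begin{thm}[Tsuji; Theorem \ref{thm_Dehn}]\label{thm_intro_1}
Let $\Lambda(c)\in\hA(\Sigma)$ be the element given by \eqref{eq_Lambda}. For every $J$,
\[
t_c=\exp\bigl(\sigma(\Lambda(c))\bigr):\hA(\Sigma,J)\to\hA(\Sigma,J).
\]
\end{thm}

We know of two earlier proofs. The original one \cite[Section 5]{Ts} compares eight expressions for $\Lambda(c)$ and passes through a series of identities for divided differences, binomial sums and quantum integers. Karuo and Tsuji \cite{KT} recently gave a second proof, in a two-parameter setting. They deduce the existence of $\Lambda(c)$ from a formality theorem in genus $0$, built on the Kontsevich integral and a Drinfeld associator, and recover the explicit formula by a uniqueness argument.

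Our proof uses only Reidemeister moves, the skein relations and formal power series. We regard $\Lambda(c)$ as the value of a linear map $f\mapsto\cL(f)$ on power series in one variable. A recursion with two strands shows that $\sigma(\cL(f))$ acts on an arc crossing $c$ as a second difference of an antiderivative of $f$. For $\Lambda(c)$ the antiderivative is a cubic in $\log X$, so its second difference is a multiple of $\log X$. A rotation of the solid torus handles arcs crossing $c$ in the other direction. The computation is in Section \ref{sec_Dehn}. Sections \ref{sec_skein} and \ref{sec_filt} prove the properties of $\sigma$ and of the filtration that it needs, so that no lemma of \cite{Ts} is assumed.

Several ingredients have precedents. The first formula of Proposition \ref{prop_difference} is, for monomials, a form of Morton's commutation relation for power sums \cite[Theorem 4.2]{Mo}. Morton proved it with Hecke algebra idempotents, and taking the logarithm of a generating series is his idea. The mirror image of Lemma \ref{lemm_key} appears, coefficient by coefficient, in \cite[Section 5.2]{Ts}, and similar identities are known as bubble slides in the quantum Heisenberg category \cite{BSW}. The reduction to the annulus follows \cite{Ts}. Our description of the filtration is a variant of the three-dimensional one in \cite[Section 4.1]{Ts}, in the spirit of Goussarov \cite{Go}.

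We also reprove the two applications stated in the introduction of \cite{Ts}. Let $\Tor(\Sigma_{g,1})$ be the Torelli group of a surface of genus $g$ with one boundary component.

\begin{thm}[Tsuji; Theorem \ref{thm_Torelli}]\label{thm_intro_2}
The rule $t_{c_1}t_{c_2}^{-1}\mapsto\Lambda(c_1)-\Lambda(c_2)$ on bounding pairs extends to an injective homomorphism $\zeta:\Tor(\Sigma_{g,1})\to(F^3\hA(\Sigma_{g,1}),\bch)$.
\end{thm}

\begin{thm}[Tsuji; Theorem \ref{thm_sphere}]\label{thm_intro_3}
Let $e$ be the evaluation of links in a Heegaard surface of $S^3$. Then $\sum_{i\ge0}e(\zeta(\xi)^i)/(h^i\,i!)\in\Q[\rho][[h]]$ depends only on the integral homology $3$-sphere obtained by regluing with $\xi$.
\end{thm}

In \cite{Ts}, Theorem \ref{thm_intro_2} is proved by checking the twelve families of relations in Putman's presentation of the Torelli group \cite{Pu2}. We use the Gervais--Luo presentation of the mapping class group instead, and only the lantern relation needs work. For Theorem \ref{thm_intro_3} we follow Tsuji's argument. The results quoted in these two applications play no part in the proof of Theorem \ref{thm_intro_1}.

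\tableofcontents

\section{HOMFLY-PT skein modules}\label{sec_skein}

We put $I=[0,1]$, $R=\Q[\rho][[h]]$, $a=\exp(\rho h)$ and $\delta=(a-a^{-1})/h$.

\subsection{Definition}
Let $J=(J^-,J^+)$ be a pair of disjoint finite subsets of $\partial\Sigma$ of the same cardinality. We draw framed oriented tangles in $\Sigma\times I$ from $J^-$ to $J^+$ as diagrams on $\Sigma$ with the blackboard framing.

\begin{df}
The module $\A(\Sigma,J)$ is the $R$-span of the isotopy classes of these tangles, modulo three relations: $T_+-T_-=hT_0$ for a positive crossing, a negative crossing and their oriented smoothing; a positive curl is the factor $a$; a trivial loop is the factor $\delta$.
\end{df}

We write $T\boxtimes T'$ for $T$ stacked over $T'$. Without endpoints we get an algebra $\A(\Sigma)$, whose product we write as $pp'$.

\subsection{The action $\sigma$}
The module $V=(Rb_+\oplus Rb_-\oplus Rb_0)/(b_+-b_--hb_0)$ is free of rank $2$. Let a link diagram $L$ meet a tangle diagram $T$ transversely at $P_1,\dots,P_m$. Inserting a positive crossing, a negative crossing or a smoothing at each $P_j$ defines a linear map $V^{\otimes m}\to\A(\Sigma,J)$. In $V^{\otimes m}$, the difference between ``$L$ over $T$ everywhere'' and ``$L$ under $T$ everywhere'' is uniquely divisible by $h$. Let $\sigma(L)(T)$ be the image of the quotient. Changing the crossings one at a time, in any order, gives the defining formula of \cite{Ts}:
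\begin{equation}\label{eq_sigma}
\sigma(L)(T)=\sum_{j=1}^m\epsilon_j\,d_j .
\end{equation}
Here $d_j$ is smoothed at $P_j$, has $L$ under $T$ at the earlier points, and has $L$ over $T$ at the later ones. The sign $\epsilon_j$ is that of the crossing $P_j$ when $L$ is over $T$.

\begin{lemm}\label{lemm_sigma}
The map $\sigma:\A(\Sigma)\times\A(\Sigma,J)\to\A(\Sigma,J)$ is well defined, and
\begin{align}
h\,\sigma(p)(y)&=p\boxtimes y-y\boxtimes p,\label{eq_comm}\\
\sigma(pp')(y)&=p\boxtimes\sigma(p')(y)+\sigma(p)(y)\boxtimes p',\label{eq_Leib1}\\
\sigma(p)(y\boxtimes y')&=\sigma(p)(y)\boxtimes y'+y\boxtimes\sigma(p)(y').\label{eq_Leib2}
\end{align}
Moreover $[p,p']=\sigma(p)(p')$ is a Lie bracket on $\A(\Sigma)$, and $\sigma$ is a Lie action.
\end{lemm}

\begin{proof}
A move or a relation involving only $L$ or only $T$ can be carried out in every $d_j$. There remain the second and third Reidemeister moves involving both diagrams. The disk of such a move contains two of the points $P_j$, which we number consecutively. In all the other terms of \eqref{eq_sigma}, $L$ is wholly over or wholly under $T$ in the disk, so the move can be made.

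For the second move, the two exceptional terms cancel. Their signs are opposite, and their diagrams are both one crossing of the same sign (parallel strands), or both a cup and a cap with a curl of the same sign (antiparallel strands). For the third move, two strands belong to one diagram and lie at two different heights. Order the two points so that the remaining strand passes these heights in succession. Each exceptional term is then a smoothing together with a strand wholly above or wholly below it, and the move does not change it.

For the identities, take one factor $V$ for each intersection of two different diagrams. Both sides of each identity come from $V^{\otimes m}$. After multiplication by $h$ or $h^2$ they become the usual identities for commutators, and $V^{\otimes m}$ has no torsion.
\end{proof}

\section{Filtration and completion}\label{sec_filt}

\begin{df}
A \emph{$k$-cube} $\Gamma$ is a tangle diagram with $k$ disjoint short subarcs and, for each of them, a \emph{detour}: an oriented arc which leaves the tangle at the beginning of the short arc and rejoins it at the end. Detours may cross the tangle, themselves and each other, but nothing crosses a short arc. For $S\subset\{1,\dots,k\}$, let $\Gamma_S$ be the tangle which takes the detours in $S$, and put
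\[
\langle\Gamma\rangle=\sum_S(-1)^{k-|S|}\,\Gamma_S .
\]
We let $F^n=F^n\A(\Sigma,J)$ be the $R$-span of the elements $h^j\langle\Gamma\rangle$ with $2j+k\ge n$, and put $\hA(\Sigma,J)=\varprojlim\A(\Sigma,J)/F^n$.
\end{df}

A cube is a framed graph in $\Sigma\times I$, and its short arcs can be shrunk at will. So $F^n$ is preserved by orientation-preserving embeddings of thickened surfaces, and in particular by mapping classes.

\begin{lemm}\label{lemm_filt}
Changing a crossing of a $k$-cube $\Gamma$ changes $\langle\Gamma\rangle$ by an element of $hF^{k-2}$. Moreover $F^n\boxtimes F^m\subset F^{n+m}$ and $\sigma(F^n)(F^m)\subset F^{n+m-2}$.
\end{lemm}

\begin{proof}
A crossing $P$ lies on at most two detours, and it occurs in $\Gamma_S$ exactly when $S$ contains them. The part of the alternating sum over these $S$, with $P$ smoothed, is the bracket of a cube with at least $k-2$ detours. This gives the first claim by the skein relation, and the last claim by applying \eqref{eq_sigma} to a union of two cubes. Finally, a stack of cubes is a cube.
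\end{proof}

Thus the products and $\sigma$ extend continuously to the completions.

We check that these are the completions of \cite{Ts}, where $\partial\Sigma\ne\emptyset$. For an immersed path $w$ with ends on $\partial\Sigma$, let $\psi(w)$ be its \emph{ascending} lift, whose height increases along the path. It depends only on the regular homotopy class of $w$. For a loop $w$, let $|\psi(w)|$ be the closure of this lift. We extend $\psi$ linearly, and give degree $k$ to an expression $w(\gamma_1-1)\cdots(\gamma_k-1)$ in which the $\gamma_i$ are based loops. The $n$-th term $F^n_{\mathrm{alg}}$ of the filtration in \cite[Section 4]{Ts} is spanned by $h^j$ times stacks of lifts, open or closed, of such expressions, where $2j$ plus the total degree is at least $n$.

\begin{lemm}\label{lemm_compare}
We have $F^n=F^n_{\mathrm{alg}}$.
\end{lemm}

\begin{proof}
The lift of an expression of degree $k$ is the bracket of a $k$-cube, so $F^n_{\mathrm{alg}}\subset F^n$. For $n\le0$ both sides are the whole module, by the usual induction on the number of crossings. We now induct on $n$. Since $hF^{n-2}\subset F^n_{\mathrm{alg}}$, it suffices to treat a $k$-cube with $k\ge n$, and by Lemma \ref{lemm_filt} we may change its crossings freely. Pull each closed component to the base point. Then change crossings so that the components are stacked and each of them, together with its detours, is ascending. The bracket becomes a stack of lifts of expressions $w_0(\gamma_1-1)w_1\cdots(\gamma_i-1)w_i$ of total degree $k$. Conjugating the $\gamma$'s moves the $w$'s to the left.
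\end{proof}

\section{The formula for Dehn twists}\label{sec_Dehn}

In this section we define $\Lambda(c)$ and prove the main theorem.

\begin{thm}\label{thm_Dehn}
For every simple closed curve $c$ in $\Sigma$ and every $J$, we have
\[
\sigma(\Lambda(c))=\log t_c,\qquad \exp\bigl(\sigma(\Lambda(c))\bigr)=t_c
\]
on $\hA(\Sigma,J)$, where $\log t_c=-\sum_{k\ge1}(1-t_c)^k/k$. Both series converge.
\end{thm}

\subsection{The element $\Lambda(c)$}
We draw the annulus $N$ as a rectangle whose vertical sides are identified, and write $t$ for the Dehn twist along its core. Let $r$ be a vertical arc oriented upwards. The skein module $\mathcal E$ of $N$ with the endpoints of $r$ is an algebra with unit $r$ under concatenation, which we read from bottom to top. The element $x=t(r)$ is the spiral going once around to the right, and $x^k=t^k(r)$.

Let $\cl(y)$ be the closure of $y\in\mathcal E$ by a vertical return arc which runs just to the right of $r$ and passes over everything. For $m\ge1$ we put
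\[
l_m=a^{-1}\cl(x^m)\in\A(N).
\]
The factor $a^{-1}$ removes a curl, so $l_m$ is the closure of the positive $m$-strand braid in which each generator occurs once. The algebra $\A(N)$ is commutative, since two links can be moved into disjoint subannuli.

Define linear maps $\ell_n:\Q[X_1,\dots,X_n]\to\A(N)$ by
\[
\ell_n(X_1^{m_1-1}\cdots X_n^{m_n-1})=l_{m_1}\cdots l_{m_n}.
\]
For $f\in\Q[X]$, define the divided differences by $f^{[1]}=f$ and
\[
f^{[n]}(X_1,\dots,X_n)=\frac{f^{[n-1]}(X_1,\dots,X_{n-1})-f^{[n-1]}(X_2,\dots,X_n)}{X_1-X_n},
\]
and put
\[
\cL(f)=\sum_{n\ge1}\frac{(-h)^{n-1}}{n}\,\ell_n(f^{[n]}).
\]
The divided difference $(X^k)^{[n]}$ is the sum of all monomials of degree $k-n+1$. Hence, with a formal variable $s$,
\begin{equation}\label{eq_log}
\sum_{m\ge1}\cL(X^{m-1})s^m=h^{-1}\log(1+hB),\qquad\text{where } B=\sum_{m\ge1}l_ms^m .
\end{equation}
Likewise $((X-1)^k)^{[n]}$ is homogeneous of degree $k-n+1$ in the $X_i-1$. Also $\ell_1((X-1)^k)=a^{-1}\cl(x(x-1)^k)$ lies in $F^k$, because each factor $x-1$ is a detour. So the $n$-th term of $\cL((X-1)^k)$ lies in $F^{k+n-1}$, and $\cL$ extends continuously to a map $\Q[[X-1]]\to\hA(N)$.

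Let $\kappa=2\operatorname{arcsinh}(h/2)$ and $q=\exp\kappa$, so that $q-2+q^{-1}=h^2$. We define
\begin{equation}\label{eq_Lambda}
\Lambda=\Bigl(\frac h\kappa\Bigr)^2\Bigl(\cL(\lambda)-\frac{\rho^3h^2}{3}\Bigr),\qquad \lambda(X)=\frac{(\log X)^2}{2X}.
\end{equation}
Identify $N$ with a neighborhood of $c$, preserving the orientation, and let $\Lambda(c)$ be the image of $\Lambda$. There are two such identifications, and the proof applies to either. (They give the same element, by Corollary \ref{cor_constant}.) In the notation of \cite[Section 5]{Ts} one has $l_m=a^{m-1}|\psi(\gamma^m)|$ for a simple loop $\gamma$ along $c$, so \eqref{eq_Lambda} is, term by term, the element defined there.

\subsection{One arc in the annulus}
For $p\in\A(N)$ we write
\[
p^+=p\boxtimes r,\qquad p^-=r\boxtimes p,\qquad \partial p=\sigma(p)(r).
\]
A link lying over or under a tangle can be slid to either end of $N$. Hence $p\mapsto p^\pm$ are homomorphisms into the center of $\mathcal E$, with $p\boxtimes y=p^+y$ and $y\boxtimes p=p^-y$. Now \eqref{eq_comm} and \eqref{eq_Leib1} read
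\begin{equation}\label{eq_partial}
p^-=p^+-h\,\partial p,\qquad \partial(pp')=p^+\,\partial p'+p'^-\,\partial p .
\end{equation}

\begin{lemm}\label{lemm_key}
We have $\partial B=K(1+hB^+)$, where $K=sx/(1-sx)^2$.
\end{lemm}

\begin{proof}
Consider tangles in $N$ with two upward strands whose endpoints lie side by side, again multiplied from bottom to top. Let $\tau$ be the positive crossing of the two strands, so that $\tau=\tau^{-1}+h$. Let $\omega$ be the tangle without crossings in which the left strand moves to the right position, while the right strand travels rightwards around $N$ to the left position. Put
\[
u=\tau^{-1}\omega,\qquad v=\omega\tau .
\]
In $u$ the left strand goes once around $N$, passing under the right one. In $v$ the right strand goes once around $N$, passing over the left one. The full twist $\omega^2$ commutes with $\tau$, so $uv=\omega^2=vu$.

Let $E(\beta)\in\mathcal E$ be obtained from $\beta$ by closing the right strand, with a return arc just to its right which passes over everything. Then
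\[
E(\tau)=a,\qquad E(u\beta)=xE(\beta),\qquad E(\beta u)=E(\beta)x,\qquad E(v^m)=a\,l_m^+\quad(m\ge1).
\]
The first diagram is a positive curl. The next two equalities hold because the moving strand of $u$ passes under both the right strand and the return arc. The last diagram is $\cl(x^m)$ lying over $r$, and these two meet exactly at the $m$ letters $\tau$ of $(\omega\tau)^m$.

Put $w_j=E(\tau v^j)$. We apply \eqref{eq_sigma} to this last diagram. Since $\omega\tau^{-1}=\tau u\tau^{-1}$, we get
\[
a\,\partial l_m=\sum_{i+j=m-1}E\bigl((\omega\tau^{-1})^i\,\omega\,v^j\bigr)
=\sum_{i+j=m-1}E(\tau u^{i+1}v^j)=\sum_{i+j=m-1}w_j\,x^{i+1}.
\]
On the other hand $\tau v=\tau^{-1}v+hv=u\tau+hv$. Therefore
\[
w_0=a,\qquad w_j=x\,w_{j-1}+ha\,l_j^+\quad(j\ge1),
\]
that is, $\sum_jw_js^j=a(1+hB^+)/(1-sx)$. Multiplying by $sx/(1-sx)$ gives $a\,\partial B$.
\end{proof}

For a polynomial $f$ with antiderivative $\tilde f$, we define the second difference
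\[
(\Delta f)(X)=\frac{\tilde f(qX)-2\tilde f(X)+\tilde f(q^{-1}X)}{h^2}\in\Q[[h]][X].
\]
Let $\bar r$ be the arc $r$ oriented downwards, and write $\bar x^k=t^k(\bar r)$.

\begin{prop}\label{prop_difference}
For $f\in\Q[X]$ we have
\[
\sigma(\cL(f))(r)=(\Delta f)(x),\qquad \sigma(\cL(f))(\bar r)=-(\Delta f)(\bar x^{-1}).
\]
\end{prop}

\begin{proof}
By \eqref{eq_partial} and Lemma \ref{lemm_key}, $\partial(B^n)$ is obtained by substituting $U=B^+$ in the polynomial
\[
K(1+hU)\sum_{i+j=n-1}U^iW^j=\frac{U^n-W^n}{h},\qquad\text{where } W=U-hK(1+hU).
\]
Here $U$ and $K$ are treated as commuting indeterminates, so dividing by $h$ is legitimate. Since $1+hW=(1+hU)(1-h^2K)$, summing over $n$ gives
\[
\partial\bigl(h^{-1}\log(1+hB)\bigr)=-h^{-2}\log(1-h^2K).
\]
Now $1-h^2K=(1-qsx)(1-q^{-1}sx)/(1-sx)^2$. By \eqref{eq_log}, the coefficient of $s^m$ is
\[
\partial\cL(X^{m-1})=\frac{q^m-2+q^{-m}}{h^2}\cdot\frac{x^m}{m}.
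\]
This is the first formula for $f=X^{m-1}$.

For the second, turn the square $I\times I$ in $N\times I=S^1\times I\times I$ by a half turn. This map is isotopic to the identity of the solid torus, so it fixes every framed link. It exchanges over and under, so it changes the sign of $\sigma$ in \eqref{eq_sigma}. It takes $x^k$ to $\bar x^{-k}$. So it turns the first formula into the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Dehn}}
Let $\mathfrak m$ be the ideal $(h,X-1)$ of $\Q[[h,X-1]]$. The map $\Delta$ sends $(X-1)^k$ into $\mathfrak m^{k-1}$, so it extends continuously to $\Q[[X-1]]$. An antiderivative of $\lambda$ is $(\log X)^3/6$. Hence
\begin{equation}\label{eq_cubic}
\Delta\lambda=\frac{(\log X+\kappa)^3-2(\log X)^3+(\log X-\kappa)^3}{6h^2}=\Bigl(\frac\kappa h\Bigr)^2\log X .
\end{equation}

Let $T$ be a tangle diagram in $\Sigma$. After an isotopy, it meets $N$ in disjoint vertical arcs $r_1,\dots,r_m$. For a Laurent monomial $\varphi=x_1^{k_1}\cdots x_m^{k_m}$, let $\varphi\cdot T$ be the result of replacing these arcs by $t^{k_1}(r_1)\boxtimes\cdots\boxtimes t^{k_m}(r_m)$. We extend this notation linearly over $\Q[[h]]$. If $\varphi$ is a monomial times $k$ factors of the form $x_i-1$, then $\varphi\cdot T$ is the bracket of a $k$-cube, with its detours in disjoint subannuli. So $\varphi\mapsto\varphi\cdot T$ extends continuously to $\Q[[h,x_1-1,\dots,x_m-1]]$.

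We have $t_c^k(T)=(x_1\cdots x_m)^k\cdot T$, and therefore
\[
(1-t_c)^k(T)=(1-x_1\cdots x_m)^k\cdot T\in F^k .
\]
Since $T$ is arbitrary and $t_c$ preserves the filtration, $\log t_c$ converges to a continuous operator whose exponential converges to $t_c$. Moreover
\begin{equation}\label{eq_logt}
(\log t_c)(T)=\Bigl(\sum_i\log x_i\Bigr)\cdot T .
\end{equation}

A link in $N$ meets $T$ only along the arcs $r_i$. Put $\epsilon_i=1$ if $r_i$ points upwards and $\epsilon_i=-1$ otherwise. The Leibniz rule \eqref{eq_Leib2} and Proposition \ref{prop_difference} give
\[
\sigma(\cL(f))(T)=\Bigl(\sum_i\epsilon_i\,(\Delta f)(x_i^{\epsilon_i})\Bigr)\cdot T
\]
for every polynomial $f$, and by continuity for $f=\lambda$. Since $\sigma$ vanishes on scalars, \eqref{eq_cubic} shows that $\sigma(\Lambda(c))(T)$ equals \eqref{eq_logt}. Both operators are continuous and tangles span a dense submodule, so the theorem follows. \qed

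\section{The Torelli group}\label{sec_Torelli}

From now on all surfaces have non-empty boundary, and $\M(\Sigma)$ denotes the mapping class group. By a \emph{bounding pair} in $\Sigma_{g,1}$ we mean two disjoint simple closed curves which are homologous for suitable orientations. We allow separating and contractible curves. The corresponding maps $t_{c_1}t_{c_2}^{-1}$ generate $\Tor(\Sigma_{g,1})$, by the theorem of Birman and Powell (see \cite{Pu1}). By Lemma \ref{lemm_filt}, the Baker--Campbell--Hausdorff series $\bch$ makes $F^3\hA(\Sigma)$ a group.

\begin{thm}\label{thm_Torelli}
There is an injective homomorphism $\zeta:\Tor(\Sigma_{g,1})\to(F^3\hA(\Sigma_{g,1}),\bch)$ with $\zeta(t_{c_1}t_{c_2}^{-1})=\Lambda(c_1)-\Lambda(c_2)$ for all bounding pairs.
\end{thm}

\subsection{Central elements}
An orientation-preserving embedding $\Sigma\times I\to S^3$ defines an \emph{evaluation} $e:\A(\Sigma)\to R$ by the framed HOMFLY-PT polynomial, with $e(\emptyset)=1$. In a disk every factor $\gamma-1$ acts as $a^k-1\in hR$ for some $k$. So Lemma \ref{lemm_compare} gives
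\begin{equation}\label{eq_eval}
e(F^n)\subset h^{\lceil n/2\rceil}R,
\end{equation}
and $e$ extends to $\hA(\Sigma)$. The next lemma and the idea of its proof are from \cite[Section 7.3]{Ts}.

\begin{lemm}\label{lemm_center}
If $p\in\hA(\Sigma)$ and $\sigma(p)=0$ on every $\hA(\Sigma,J)$, then $p=e(p)\,\emptyset$ for every evaluation $e$.
\end{lemm}

\begin{proof}
Attach bands to $\Sigma$ to make its boundary connected, and let $\Sigma'$ be the boundary connected sum of two copies of the result. Let $p_1,p_2\in\hA(\Sigma')$ be the two copies of $p$. A link diagram in $\Sigma'$ meets $\Sigma$ in a tangle diagram, so $[p_1,\,\cdot\,]=0$. By Theorem \ref{thm_Dehn}, every Dehn twist fixes $p_1$. Dehn twists generate $\M(\Sigma')$, and some mapping class carries the first copy to the second. Hence $p_1=p_2$.

The manifold $\Sigma'\times I$ consists of two copies of $\Sigma\times I$ and some $1$-handles. So it embeds in $\Sigma\times I$ in such a way that the first copy is isotopic to the identity and the second lies in a ball in the way prescribed by $e$. This embedding takes $p_1$ to $p$ and $p_2$ to $e(p)\,\emptyset$.
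\end{proof}

\begin{cor}\label{cor_constant}
The element $\Lambda(c)$ vanishes if $c$ is contractible, and it does not depend on the identification of $N$ with a neighborhood of $c$.
\end{cor}

\begin{proof}
For an embedding of $N$ in the plane, $e$ is multiplicative and $e(l_m)=\delta a^{m-1}$. Thus $1+h\,e(B)=(1-a^{-1}s)/(1-as)$, and \eqref{eq_log} gives $e(\cL(f))=(\tilde f(a)-\tilde f(a^{-1}))/h$. For $f=\lambda$ this is $\rho^3h^2/3$, so $e(\Lambda)=0$. The two versions of $\Lambda$ in $\hA(N)$ have the same action, by Theorem \ref{thm_Dehn}, and both evaluate to $0$. They agree by Lemma \ref{lemm_center}.
\end{proof}

We will use the following remark twice. Give $h$ degree $2$. Then, modulo terms of degree at least $2$, the factor $\gamma-1$ depends only on the homology class of $\gamma$, and it does so additively.

\begin{lemm}\label{lemm_lantern}
Let $t_{c_1}^{\epsilon_1}\cdots t_{c_7}^{\epsilon_7}=1$ be the lantern relation in the four-holed sphere $\Sigma_{0,4}$. Then the $k$-fold brackets of the $\Lambda(c_i)$ lie in $F^k$, and $\bch(\epsilon_1\Lambda(c_1),\dots,\epsilon_7\Lambda(c_7))=0$.
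\end{lemm}

\begin{proof}
Dehn twists act trivially on $H_1(\Sigma_{0,4})$. By Lemma \ref{lemm_compare} and the remark, $t_{c_i}-1$ maps $F^n$ into $F^{n+1}$ in every $\hA(\Sigma_{0,4},J)$. So does $\sigma(\Lambda(c_i))=\log t_{c_i}$. This proves the first claim. The series therefore converges to an element $p$ with $\exp\sigma(p)=1$, and $\sigma(p)=0$ because $\sigma(p)$ raises the filtration. The evaluation for a planar embedding is multiplicative, so it kills brackets. It also kills each $\Lambda(c_i)$. Hence $p=0$ by Lemma \ref{lemm_center}.
\end{proof}

\subsection{A central extension}
Let $\Sigma=\Sigma_{g,1}$ with $g\ge1$. Let $\tM$ be the group with one generator $T_c$ for each isotopy class of simple closed curves, subject to the relations $T_c=1$ for contractible $c$, the relations $T_bT_cT_b^{-1}=T_{t_b(c)}$, and the lantern relations.

\begin{fact}[Gervais \cite{Ge}, Luo \cite{Lu}]
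The group $\M(\Sigma)$ is the quotient of $\tM$ by the relators $(T_bT_cT_b)^4T_d^{-1}$, where $b$ and $c$ meet once and $d$ bounds a regular neighborhood of $b\cup c$.
\end{fact}

\begin{lemm}\label{lemm_split}
If a word in the elements $T_{c_1}T_{c_2}^{-1}$, for bounding pairs $(c_1,c_2)$, is trivial in $\M(\Sigma)$, then it is trivial in $\tM$.
\end{lemm}

\begin{proof}
A lift of $\xi\in\M(\Sigma)$ conjugates $T_c$ to $T_{\xi(c)}$. So the kernel of $\tM\to\M(\Sigma)$ is central. The relators above are all conjugate, hence equal to a single element $\chi$, which generates the kernel.

Let $n_c\in\mathfrak{sp}(2g,\R)$ be the logarithm of the transvection $t_c$ of $H_1(\Sigma;\R)$. Sending $T_c$ to $\exp n_c$ defines a homomorphism from $\tM$ to the universal cover of $\mathrm{Sp}(2g,\R)$. Indeed, the conjugation relations follow from the adjoint action, and the $n_c$ of a lantern commute and have signed sum $0$. This homomorphism kills $T_{c_1}T_{c_2}^{-1}$ for every bounding pair. It sends $T_bT_cT_b$ to a lift of a quarter turn of the plane spanned by $[b]$ and $[c]$. So it sends $\chi$ to an odd element of $\pi_1(\mathrm{Sp}(2g,\R))=\Z$. Our word is a power $\chi^k$ with trivial image, so $k=0$.
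\end{proof}

\subsection{Proof of Theorem \ref{thm_Torelli}}
The estimate after \eqref{eq_log} gives $\Lambda(c)\equiv\frac12|\psi((\gamma-1)^2)|$ modulo $F^3$. By the remark, this class depends only on $\pm[c]\in H_1(\Sigma)$. So $\Lambda(c_1)-\Lambda(c_2)\in F^3$ for a bounding pair, and its two terms commute. For a word $w$ in bounding pair maps, let $\zeta(w)$ be the corresponding $\bch$ product. By Theorem \ref{thm_Dehn}, $w$ acts as $\exp\sigma(\zeta(w))$ on every $\hA(\Sigma,J)$. We must show that $\zeta(w)=0$ if and only if $w=1$ in $\M(\Sigma)$.

Suppose that $\zeta(w)=0$. Set $h=\rho=0$, send a tangle consisting of a single arc to its homotopy class, and send one-arc tangles with closed components to $0$. This maps the completed one-arc module equivariantly to the completed group ring of the free group $\pi_1(\Sigma)$, in which $\pi_1(\Sigma)$ embeds. So $w$ acts trivially on $\pi_1(\Sigma)$, and $w=1$.

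Suppose that $w=1$. By Lemma \ref{lemm_center}, $\zeta(w)$ is a scalar. Fix $n\ge3$, and embed $\Q[\rho]$ in $\R$ by choosing a transcendental number. By Lemma \ref{lemm_compare}, $F^2/F^n$ is finitely generated over $\Q[\rho]$. So
\[
\mathfrak g=(F^2/F^n)\otimes_{\Q[\rho]}\R
\]
is a finite-dimensional Lie algebra. Let $G$ be its simply connected Lie group. Then $T_c\mapsto\exp\Lambda(c)$ defines a homomorphism $\tM\to G$. Indeed, $\mathrm{Ad}(\exp\Lambda(b))=t_b$ by Theorem \ref{thm_Dehn}, which gives the conjugation relations. The other relations follow from Corollary \ref{cor_constant} and Lemma \ref{lemm_lantern}.

The image of $w$ is $\exp\zeta(w)$, and it is trivial by Lemma \ref{lemm_split}. A connected normal subgroup of a simply connected Lie group is simply connected \cite[Section 3.18]{Va}. So the central one-parameter subgroup generated by $\zeta(w)$ is not a circle, and $\zeta(w)=0$ in $\mathfrak g$. Thus $\zeta(w)$ is a $\Q[\rho]$-torsion element of $F^2/F^n$. By \eqref{eq_eval}, the scalar $\zeta(w)$ is divisible by $h^{\lceil n/2\rceil}$. Since $n$ is arbitrary, $\zeta(w)=0$. \qed

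\section{An invariant of integral homology $3$-spheres}\label{sec_sphere}

Let $S^3=H^+\cup_\iota H^-$ be the standard Heegaard splitting of genus $g$, and let $\Sigma=\Sigma_{g,1}$ be the Heegaard surface minus a disk. Let $e$ be the evaluation for a bicollar $\Sigma\times I$ whose lower half lies in $H^+$. For $\xi\in\Tor(\Sigma)$, put $M(\xi)=H^+\cup_{\iota\circ\xi}H^-$ and
\[
Z(\xi)=\sum_{i\ge0}\frac{e(\zeta(\xi)^i)}{h^i\,i!}.
\]
By \eqref{eq_eval}, the $i$-th term lies in $h^{\lceil i/2\rceil}R$, so $Z(\xi)\in R$.

\begin{thm}\label{thm_sphere}
The rule $M(\xi)\mapsto Z(\xi)$ defines an invariant of oriented integral homology $3$-spheres.
\end{thm}

Let $\mathcal H^\pm\subset\M(\Sigma)$ be the subgroups of classes which extend over $H^\pm$. We use the following two results.

\begin{fact}[Morita \cite{Mor}, Pitsch \cite{Pi}]
Every oriented integral homology $3$-sphere is some $M(\xi)$. If $M(\xi)\cong M(\xi')$, then after stabilization $\xi'=\mu\eta^-\xi\eta^+\mu^{-1}$, with $\eta^\pm\in\Tor(\Sigma)\cap\mathcal H^\pm$ and $\mu\in\mathcal H^+\cap\mathcal H^-$.
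\end{fact}

\begin{fact}[Omori \cite{Om}]
For $g\ge3$, the group $\Tor(\Sigma)\cap\mathcal H^\pm$ is generated by bounding pair maps $t_{c_1}t_{c_2}^{-1}$ such that $c_1\cup c_2$ bounds an annulus in $H^\pm$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm_sphere}]
Both $\zeta$ and $e$ are compatible with stabilization. We have $\zeta(\mu\xi\mu^{-1})=\mu(\zeta(\xi))$, as one sees on generators. Also $e\circ\mu=e$, because $\mu$ extends to an orientation-preserving diffeomorphism of $S^3$. So conjugation by $\mu$ does not change $Z$.

By \eqref{eq_comm}, the map $p\mapsto p/h$ takes the bracket to the commutator in $\hA(\Sigma)[h^{-1}]$. The Baker--Campbell--Hausdorff identity therefore gives
\[
Z(\xi\eta)=\sum_{i,j\ge0}\frac{e(\zeta(\xi)^i\zeta(\eta)^j)}{h^{i+j}\,i!\,j!},
\]
where \eqref{eq_eval} justifies the rearrangement. Let $\eta=t_{c_1}t_{c_2}^{-1}$, where $c_1\cup c_2$ bounds an annulus in $H^+$. Along this annulus, $c_1$ and $c_2$ are isotopic in $H^+$ as framed knots, underneath any link in the upper half of the bicollar. Hence $e(p\,\zeta(\eta))=0$ for all $p\in\hA(\Sigma)$. All terms with $j\ge1$ vanish, so $Z(\xi\eta)=Z(\xi)$. In the same way $Z(\eta\xi)=Z(\xi)$ when the annulus lies in $H^-$. The two facts finish the proof.
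\end{proof}

\end{document}
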